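\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,tikz-cd,ytableau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conv}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{{\bfseries\upshape\sffamily #1}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ul}{\underline}

\begin{document}

\title{Ribbon Schur Functors via Syzygies and Truncations}
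\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
VandeBogert proved that a graded algebra is Koszul exactly when its ribbon Schur
functors fit into short exact sequences lifting the
concatenation/near-concatenation identity, and that transposing a ribbon
corresponds to quadratic duality. His proof goes through bar complexes and
Backelin's distributivity theorem. We give a proof that uses neither. A ribbon is
read as a word in two functors, syzygy and truncation, and each exact sequence is
obtained by applying such a word to the sequence defining a first syzygy. The only
homological tool needed for this is the snake lemma. The same reading gives the
canonical filtration of multi-Schur functors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ribbon Schur Functors}

Ribbon Schur functions have a product rule with only two terms. A composition
$\alpha=(\alpha_1,\dots,\alpha_\ell)$ determines a \defi{ribbon}, whose rows have
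lengths $\alpha_1,\dots,\alpha_\ell$ from bottom to top, with consecutive rows
sharing one column. Given a second composition $\beta=(\beta_1,\dots,\beta_m)$, put
\[
\alpha\cdot\beta:=(\alpha_1,\dots,\alpha_\ell,\beta_1,\dots,\beta_m),\qquad
\alpha\odot\beta:=(\alpha_1,\dots,\alpha_\ell+\beta_1,\dots,\beta_m).
\]
The rule is the \defi{concatenation/near-concatenation identity}
$s_\alpha s_\beta=s_{\alpha\cdot\beta}+s_{\alpha\odot\beta}$. Almousa, Perlman,
Pevzner, Reiner and VandeBogert \cite{APPRV} lifted it to a short exact sequence
of the Schur functors of Akin--Buchsbaum--Weyman \cite{ABW}.

VandeBogert \cite{Van} then replaced the symmetric algebra by any graded algebra
$A=R\oplus A_1\oplus A_2\oplus\cdots$ over a commutative ring $R$. Writing
$A_\alpha:=A_{\alpha_1}\otimes_R\cdots\otimes_RA_{\alpha_\ell}$, he defined the
\defi{ribbon Schur module}
\[
\bbs^\alpha_A:=\ker\Big(A_\alpha\longrightarrow\bigoplus_{j=1}^{\ell-1}
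A_{(\alpha_1,\dots,\alpha_j+\alpha_{j+1},\dots,\alpha_\ell)}\Big),
\]
where the $j$th component multiplies the factors in positions $j$ and $j+1$.

\subsection{The Criterion for Koszulness and Backelin's Theorem}

The algebra $A$ is Koszul if $R$ has a linear resolution over $A$. Our purpose is
to give a short, self-contained proof of the following result. Here $\alpha^t$ is
the transposed ribbon, $A^!$ is the quadratic dual, and $(-)^*=\Hom_R(-,R)$.

\begin{theorem}[{VandeBogert \cite[Theorem 1.3]{Van}}]\label{thm:main}
Let $R$ be a commutative ring and $A$ a nonnegatively graded $R$-algebra with
$A_0=R$ and every $A_d$ flat over $R$.
\begin{enumerate}
\item If $A$ is Koszul and every $A_d$ is finitely generated projective, then for
every composition $\alpha$ there is a natural isomorphism
$(\bbs^\alpha_A)^*\cong\bbs^{\alpha^t}_{A^!}$.
\item The algebra $A$ is Koszul if and only if, for all compositions $\alpha$ and
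$\beta$, inclusion and multiplication give a short exact sequence
\[
0\to\bbs^{\alpha\cdot\beta}_A\to\bbs^\alpha_A\otimes_R\bbs^\beta_A
\to\bbs^{\alpha\odot\beta}_A\to0 .
\]
\end{enumerate}
\end{theorem}

Under the standing conventions of \cite[Section 2]{Van}, the ring $R$ is
Noetherian and each $A_d$ is finitely generated and flat, hence projective. Thus
Theorem \ref{thm:main} contains the original statement in full. Part (2) needs no
finiteness hypothesis, and we do not assume that $A$ is quadratic.

The proof in \cite{Van} rests on Backelin's theorem \cite{Bac}, which says that a
quadratic algebra is Koszul precisely when its relations generate a distributive
lattice in each tensor power of $A_1$ (see \cite{PP}, and \cite{Pos} for general
base rings). Ribbon Schur modules are identified with subquotients from these
lattices. Distributivity is translated into the exactness of two families of
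complexes indexed by Boolean posets, then into three-term sequences, and is
finally shown to survive dualization. The criterion has since been applied to the
tower of $0$-Hecke algebras by Almousa and Lu \cite{AL}.

\subsection{Ribbons as Words in Two Functors}

For a graded right $A$-module $M$ generated in degree $0$, let $\Omega M$ be its
first syzygy and $\tau M$ its truncation $M_{\geq1}$, both regraded to start in
degree $0$. They are related by the exact sequence
\begin{equation}\label{eq:intro}
0\to\Omega M\to M_0\otimes_R\Omega R\to\tau M\to0 .
\end{equation}
Walk along a ribbon from its southwest end, starting with the module $R$. Apply
$\Omega$ at each box that begins a row and $\tau$ at every other box. The degree
$0$ part of the result is $\bbs^\alpha_A$.

\begin{example}
The ribbon $\alpha=(3,1,2)$ is labeled
\[
\ytableausetup{boxsize=1.3em,centertableaux}
\begin{ytableau}
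\none&\none&\Omega&\tau\\
\none&\none&\Omega\\
\Omega&\tau&\tau
\end{ytableau}
\qquad\text{and}\qquad
\bbs^{(3,1,2)}_A=(\tau\,\Omega\,\Omega\,\tau\,\tau\,\Omega\,R)_0 .
\]
\end{example}

The words of $\alpha\cdot\beta$ and $\alpha\odot\beta$ differ in a single letter,
and \eqref{eq:intro} accounts for that letter. The later letters preserve
exactness by the snake lemma, and this gives the sequence in Theorem
\ref{thm:main}(2). The converse is the definition of Koszulness. Part (1) follows
from (2) by presenting $\bbs^\alpha_A$ in terms of the columns of the ribbon, as
\cite{ABW} does for classical Schur functors.

The facts about $\Omega$ and $\tau$ that we use, Lemma \ref{lem:exact} and
Proposition \ref{prop:closed}, are standard in the theory of Koszul modules; see
Green--Mart\'inez-Villa \cite{GM}, \cite[Chapter 2]{PP}, and Li
\cite[Propositions 2.4 and 2.5]{Li}. We prove them in the form needed. The modules
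produced by our words also occur in \cite[Section 6.4]{Van}, under the name
$\bbs^{\alpha\odot\bullet}_A$. There their Koszulness is deduced from Theorem
\ref{thm:main}, and the truncated syzygies of $R$ are noted as examples. Our
contribution is to reverse this order: once the modules are built from $\Omega$
and $\tau$, they are visibly Koszul, and the theorem follows.

\subsection{Multi-Schur Functors}

The multi-Schur module $\bbs^{\ul\alpha}_{\ul A}$ of \cite{Van} is defined by
multiplying in several algebras at once (Definition \ref{def:multi}). It describes
syzygies over Segre products. Tensoring copies of \eqref{eq:intro} recovers its
canonical filtration. Below, $\sigma_I(\alpha)$ is obtained from $\alpha$ by
merging the parts $\alpha_j$ and $\alpha_{j+1}$ for each $j\in I$.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{Van}}]\label{thm:introMulti}
Let $A^1,\dots,A^n$ be Koszul algebras and $\alpha^1,\dots,\alpha^n$ compositions
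of length $\ell$. Then $\bbs^{\ul\alpha}_{\ul A}$ has a natural filtration with
one graded piece
\[
\bbs^{\sigma_{I_1}(\alpha^1)}_{A^1}\otimes_R\cdots\otimes_R
\bbs^{\sigma_{I_n}(\alpha^n)}_{A^n}
\]
for each tuple of subsets $I_1,\dots,I_n\subset\{1,\dots,\ell-1\}$ with
$I_1\cap\cdots\cap I_n=\varnothing$.
\end{theorem}

We prove Theorems \ref{thm:main}(2) and \ref{thm:introMulti} with a Koszul module
as an additional input on one side. We do not prove the variants in \cite{Van}
with module inputs on both sides; Remark \ref{rem:twosided} shows that they need
further hypotheses.

\subsection{Organization of Paper}

Section \ref{sec:syz} introduces the functors $\Omega$ and $\tau$. Section
\ref{sec:ribbon} proves Theorem \ref{thm:main}, and Section \ref{sec:multi} proves
Theorem \ref{thm:introMulti}. Appendix \ref{sec:app} checks that our definition of
Koszulness agrees with the homological ones.

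\section{Syzygies and Truncations}\label{sec:syz}

In this section we define the two functors and show that they preserve Koszul
modules and exact sequences of such modules.

\begin{conv}\label{conv}
Tensor products are over a commutative ring $R$. An algebra is an associative
graded $R$-algebra $A=\bigoplus_{d\geq0}A_d$ with $A_0=R$ and every $A_d$ flat. A
module is a graded right $A$-module $M=\bigoplus_{d\geq0}M_d$, and maps preserve
degrees. We view $R=A/A_+$ as a module. A module $M$ is \defi{generated in degree
$0$} if $M_0\otimes A_d\to M_d$ is onto for all $d$.
\end{conv}

All of our constructions are natural in the algebra and the module. In
particular, they are equivariant for any compatible group action.

\begin{definition}\label{def:functors}
For a module $M$ and $a\geq1$, define modules $\tau_aM$ and $\Omega_aM$ by
\[
(\tau_aM)_d:=M_{a+d}\quad(d\geq0),\qquad
\Omega_aM:=\ker(M_0\otimes\tau_aA\to\tau_aM),
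\]
where the map is multiplication. Write $\tau:=\tau_1$ and $\Omega:=\Omega_1$.
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:rules}
\tau_b\tau_a=\tau_{a+b},\qquad\tau_b\Omega_a=\Omega_{a+b},\qquad
\Omega_aR=\tau_aA .
\end{equation}
If $M$ is generated in degree $0$, there is therefore an exact sequence
\begin{equation}\label{eq:basic}
0\to\Omega_aM\to M_0\otimes\Omega_aR\to\tau_aM\to0 .
\end{equation}

\begin{definition}\label{def:koszul}
A module $M$ is \defi{Koszul} if every $M_d$ is $R$-flat and $\Omega^iM$ is
generated in degree $0$ for all $i\geq0$. The algebra $A$ is \defi{Koszul} if the
module $R$ is.
\end{definition}

The kernel of $M_0\otimes A\to M$ is $(\Omega M)(-1)$. So the condition on the
modules $\Omega^iM$ says exactly that
\begin{equation}\label{eq:res}
\cdots\to(\Omega^2M)_0\otimes A(-2)\to(\Omega M)_0\otimes A(-1)
\to M_0\otimes A\to M\to0
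\end{equation}
is exact. This is the usual linear resolution; for $M=R$ it is the complex of
Priddy \cite{Pri}.

\begin{lemma}\label{lem:exact}
Let $a\geq1$.
\begin{enumerate}
\item If $0\to L\to M\to N\to0$ is exact and $L$ is generated in degree $0$, then
$0\to\Omega_aL\to\Omega_aM\to\Omega_aN\to0$ is exact.
\item If $P$ is a flat $R$-module, then $\Omega_a(P\otimes M)=P\otimes\Omega_aM$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the snake lemma to
\[
\begin{tikzcd}[column sep=small]
0\ar[r]&L_0\otimes\tau_aA\ar[r]\ar[d,two heads]&M_0\otimes\tau_aA\ar[r]\ar[d]
&N_0\otimes\tau_aA\ar[r]\ar[d]&0\\
0\ar[r]&\tau_aL\ar[r]&\tau_aM\ar[r]&\tau_aN\ar[r]&0.
\end{tikzcd}
\]
The top row is exact because $A$ is flat, and the left vertical map is onto by
hypothesis. Part (2) holds because $P\otimes-$ preserves kernels.
\end{proof}

\begin{prop}\label{prop:closed}
If $A$ and $M$ are Koszul, then so are $\Omega_aM$ and $\tau_aM$ for all $a\geq1$.
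\end{prop}

\begin{proof}
By \eqref{eq:rules} we may take $a=1$. The components of $\tau M$ are flat. By
\eqref{eq:basic}, those of $\Omega M$ are kernels of surjections of flat modules,
so they are flat too. Hence $\Omega M$ is Koszul by definition. Now apply $\Omega$
repeatedly to \eqref{eq:basic}. The left term is always generated in degree $0$,
so Lemma \ref{lem:exact} gives exact sequences
\[
0\to\Omega^{i+1}M\to M_0\otimes\Omega^{i+1}R\to\Omega^i\tau M\to0\qquad(i\geq0).
\]
The middle term is generated in degree $0$ since $A$ is Koszul. So is its quotient
$\Omega^i\tau M$.
\end{proof}

\section{Ribbon Schur Modules}\label{sec:ribbon}

In this section we prove Theorem \ref{thm:main}, starting with part (2).
Compositions are nonempty unless stated otherwise.

\subsection{Ribbons as Words}

\begin{definition}[\cite{Van}]
For a module $M$ and a composition $\alpha$ of length $\ell$, let
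$\bbs^\alpha_{M,A}\subset M_0\otimes A_\alpha$ be the common kernel of the $\ell$
maps that multiply two adjacent tensor factors. For the empty composition, set
$\bbs^{()}_{M,A}:=M_0$.
\end{definition}

When $M=R$ the first of these maps is zero, so $\bbs^\alpha_{R,A}=\bbs^\alpha_A$.
By associativity, multiplying the last factor of $A_\alpha$ with the first factor
of $A_\beta$ induces a map
\[
\mu_{\alpha,\beta}:\bbs^\alpha_{M,A}\otimes\bbs^\beta_A
\to\bbs^{\alpha\odot\beta}_{M,A}.
\]
Put $\Omega_\alpha:=\Omega_{\alpha_\ell}\cdots\Omega_{\alpha_1}$ and
$\alpha\odot(0):=\alpha$.

\begin{lemma}\label{lem:word}
For every module $M$ and all $d\geq0$ we have
$(\Omega_\alpha M)_d=\bbs^{\alpha\odot(d)}_{M,A}$, with $A$ acting on the last
tensor factor. In particular, $(\Omega_\alpha M)_0=\bbs^\alpha_{M,A}$.
\end{lemma}

\begin{proof}
For $\alpha$ of length $1$ this is the definition. If $\alpha=\beta\cdot(a)$, then
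by induction on the length,
\[
(\Omega_a\Omega_\beta M)_d=\ker\big(\bbs^\beta_{M,A}\otimes A_{a+d}
\to\bbs^{\beta\odot(a+d)}_{M,A}\big).
\]
Since $A_{a+d}$ is flat, the source is the submodule of
$M_0\otimes A_\beta\otimes A_{a+d}$ killed by every multiplication but the last.
The displayed map is the last multiplication.
\end{proof}

\subsection{The Concatenation/Near-Concatenation Sequence}

Theorem \ref{thm:main}(2) is the case $M=R$ of the following.

\begin{theorem}\label{thm:ses}
Let $A$ be an algebra and $M$ a module generated in degree $0$, with every $M_d$
flat.
\begin{enumerate}
\item If $A$ and $M$ are Koszul, then for all compositions $\alpha,\beta$ the
$R$-module $\bbs^\alpha_{M,A}$ is flat and there is an exact sequence
\[
0\to\bbs^{\alpha\cdot\beta}_{M,A}\hookrightarrow
\bbs^\alpha_{M,A}\otimes\bbs^\beta_A\xrightarrow{\ \mu_{\alpha,\beta}\ }
\bbs^{\alpha\odot\beta}_{M,A}\to0 .
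\]
\item If $\mu_{(1^i),(d)}$ is onto for all $i,d\geq1$, then $M$ is Koszul.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Proof of (1):} The module $\Omega_\alpha M$ is Koszul by Proposition
\ref{prop:closed}, so its degree $0$ part $\bbs^\alpha_{M,A}$ is flat. Let
$\beta=(\beta_1,\dots,\beta_m)$. By \eqref{eq:rules}, the sequence
\eqref{eq:basic} for $\Omega_\alpha M$ and $a=\beta_1$ reads
\[
0\to\Omega_{\alpha\cdot(\beta_1)}M\to\bbs^\alpha_{M,A}\otimes\Omega_{\beta_1}R
\to\Omega_{\alpha\odot(\beta_1)}M\to0 .
\]
Apply $\Omega_{\beta_2},\dots,\Omega_{\beta_m}$ in turn. At each stage the left
term is Koszul by Proposition \ref{prop:closed}, so Lemma \ref{lem:exact} gives an
exact sequence
\[
0\to\Omega_{\alpha\cdot\beta}M\to\bbs^\alpha_{M,A}\otimes\Omega_\beta R
\to\Omega_{\alpha\odot\beta}M\to0 .
\]
Take degree $0$ and use Lemma \ref{lem:word}. The maps are the stated ones: we
began with an inclusion and a multiplication, and $(\Omega_af)_0$ is the
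restriction of $f_0\otimes\mathrm{id}_{A_a}$ for any map $f$.

\textbf{Proof of (2):} By Lemma \ref{lem:word}, $\mu_{(1^i),(d)}$ is the
multiplication map $(\Omega^iM)_0\otimes A_d\to(\Omega^iM)_d$. So the hypothesis
says that each $\Omega^iM$ is generated in degree $0$.
\end{proof}

\subsection{Duality}

In this subsection $A$ is Koszul and every $A_d$ is finitely generated projective.
Then so is every $\bbs^\alpha_A$, by induction on the length of $\alpha$, since
$\bbs^{\beta\cdot(a)}_A$ is the kernel of the surjection
$\bbs^\beta_A\otimes A_a\to\bbs^{\beta\odot(a)}_A$.

\begin{notation}
Put $V:=A_1$, $K_0:=R$, and $K_n:=\bbs^{(1^n)}_A\subset V^{\otimes n}$. For a
composition $\gamma=(\gamma_1,\dots,\gamma_c)$ of $n$, put
$K_\gamma:=K_{\gamma_1}\otimes\cdots\otimes K_{\gamma_c}\subset V^{\otimes n}$.
Let $\sigma_j\gamma$ be obtained by merging the parts $\gamma_j$ and
$\gamma_{j+1}$. Since $K_{p+q}\subset K_p\otimes K_q$, we have
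$K_{\sigma_j\gamma}\subset K_\gamma$.

Each composition $\alpha$ of $n$ is uniquely of the form
$(1^{\gamma_1})\odot\cdots\odot(1^{\gamma_c})$. Here $\gamma$ lists the
\defi{column lengths} of the ribbon from left to right, and
$\alpha^t=(\gamma_c,\dots,\gamma_1)$.
\end{notation}

\begin{lemma}\label{lem:pres}
If $\alpha$ has column lengths $\gamma$, then multiplication
$\pi_\alpha:V^{\otimes n}\to A_\alpha$ restricts to a surjection
$K_\gamma\to\bbs^\alpha_A$ with kernel $\sum_{j=1}^{c-1}K_{\sigma_j\gamma}$.
\end{lemma}

\begin{proof}
Use induction on $c$. For $c=1$ the map is the identity. For $c>1$, write
$\alpha=\beta\odot\delta$, where $\delta=(1^{\gamma_c})$ is the last column. On
$K_\gamma$ the map $\pi_\alpha$ factors as
\[
K_\gamma\xrightarrow{\ \pi_\beta\otimes\mathrm{id}\ }
\bbs^\beta_A\otimes\bbs^\delta_A\xrightarrow{\ \mu_{\beta,\delta}\ }\bbs^\alpha_A .
\]
By induction the first map is onto with kernel
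$\sum_{j\leq c-2}K_{\sigma_j\gamma}$. By Theorem \ref{thm:ses} the second is onto
with kernel $\bbs^{\beta\cdot\delta}_A$. The ribbon $\beta\cdot\delta$ has column
lengths $\sigma_{c-1}\gamma$, and $\pi_{\beta\cdot\delta}=\pi_\beta\otimes\mathrm{id}$.
So, again by induction, the first map carries $K_{\sigma_{c-1}\gamma}$ onto the
kernel of the second. The claim follows.
\end{proof}

The case $\alpha=(n)$ shows that $A=T(V)/(K_2)$ is quadratic. Its \defi{quadratic
dual} is $A^!:=T(V^*)/(K_2^\perp)$. As in \cite{BGS}, we identify $(P\otimes Q)^*$
with $Q^*\otimes P^*$ for finitely generated projective $P$ and $Q$. (The
order-preserving identification replaces $A^!$ by its opposite algebra and
$\alpha^t$ by its reverse.) The next lemma is classical over a field.

\begin{lemma}\label{lem:dual}
Restriction $(V^*)^{\otimes n}\to K_n^*$ induces an isomorphism $A^!_n\cong K_n^*$.
Consequently, the product $A^!_q\otimes A^!_p\to A^!_{p+q}$ is dual to the
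inclusion $K_{p+q}\subset K_p\otimes K_q$.
\end{lemma}

\begin{proof}
This is clear for $n\leq1$. For $n\geq2$, the degree $n$ part of \eqref{eq:res}
with $M=R$ is
\[
0\to K_n\to K_{n-1}\otimes V\to K_{n-2}\otimes A_2\to\cdots\to A_n\to0 .
\]
A bounded exact complex of projectives splits, so
\[
A_2^*\otimes K_{n-2}^*\to V^*\otimes K_{n-1}^*\to K_n^*\to0
\]
is exact. We have $A_2^*=K_2^\perp$, so by induction the first map is the
multiplication map $K_2^\perp\otimes A^!_{n-2}\to V^*\otimes A^!_{n-1}$. Its
cokernel is $A^!_n$ by the definition of $A^!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Dualizing the presentation of Lemma \ref{lem:pres} gives
\[
(\bbs^\alpha_A)^*=\ker\Big(K_\gamma^*\to\bigoplus_{j=1}^{c-1}
K_{\sigma_j\gamma}^*\Big).
\]
By Lemma \ref{lem:dual},
$K_\gamma^*=A^!_{\gamma_c}\otimes\cdots\otimes A^!_{\gamma_1}=A^!_{\alpha^t}$, and
the components of this map multiply adjacent factors. The kernel is
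$\bbs^{\alpha^t}_{A^!}$ by definition.
\end{proof}

\section{Multi-Schur Functors}\label{sec:multi}

In this section we run the same argument over a tensor product of algebras. Fix
Koszul algebras $A^1,\dots,A^n$, a Koszul $A^i$-module $M^i$ for each $i$, and
compositions $\alpha^1,\dots,\alpha^n$ of length $\ell$. Give
$A:=\bigotimes_iA^i$ and $M:=\bigotimes_iM^i$ their $\bbn^n$-gradings, and put
$a_j:=(\alpha^1_j,\dots,\alpha^n_j)\in\bbn^n$.

\begin{definition}[\cite{Van}]\label{def:multi}
The \defi{multi-Schur module}
$\bbs^{\ul\alpha}_{\ul M,\ul A}\subset
M_0\otimes A_{a_1}\otimes\cdots\otimes A_{a_\ell}$
is the common kernel of the $\ell$ maps that multiply two adjacent factors. When
every $M^i$ is $R$, it is denoted $\bbs^{\ul\alpha}_{\ul A}$.
\end{definition}

\begin{notation}
Let $N$ be a module over a single algebra $B$, let $\alpha$ have length $\ell$, and
let $I\subset\{0,\dots,\ell-1\}$. Define
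\begin{equation}\label{eq:sigma}
\bbs^{\sigma_I(\alpha)}_{N,B}:=(X_\ell\cdots X_1N)_0,\qquad
X_j:=\begin{cases}\tau_{\alpha_j}&\text{if }j-1\in I,\\
\Omega_{\alpha_j}&\text{otherwise.}\end{cases}
\end{equation}
If $0\notin I$, this is the ribbon Schur module of the composition
$\sigma_I(\alpha)$, by \eqref{eq:rules} and Lemma \ref{lem:word}. If $0\in I$, the
first row is absorbed into the module: we get $\bbs^\beta_{\tau_bN,B}$, where
$\sigma_{I\setminus\{0\}}(\alpha)=(b)\cdot\beta$ and $\beta$ may be empty.
\end{notation}

Since $\tau_bR=0$, Theorem \ref{thm:introMulti} is the case $M^1=\cdots=M^n=R$ of
the following.

\begin{theorem}\label{thm:multi}
The module $\bbs^{\ul\alpha}_{\ul M,\ul A}$ has a natural filtration with one
graded piece $\bigotimes_i\bbs^{\sigma_{I_i}(\alpha^i)}_{M^i,A^i}$ for each tuple
$I_1,\dots,I_n\subset\{0,\dots,\ell-1\}$ with $I_1\cap\cdots\cap I_n=\varnothing$.
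\end{theorem}

\begin{proof}
Definition \ref{def:functors} makes sense for $\bbn^n$-graded modules with
$a,d\in\bbn^n$, and Lemmas \ref{lem:exact} and \ref{lem:word} hold with the same
proofs. Thus
$\bbs^{\ul\alpha}_{\ul M,\ul A}=(\Omega_{a_\ell}\cdots\Omega_{a_1}M)_0$. Call
$N=\bigotimes_iN^i$ a \defi{Koszul product} if each $N^i$ is a Koszul
$A^i$-module. Such a module is generated in degree $0$.

Let $N$ be a Koszul product and let $a=(a^1,\dots,a^n)$ have positive entries. By
\eqref{eq:basic}, the $i$th factor of
\[
N_0\otimes\tau_aA=\bigotimes_i\big(N^i_0\otimes\tau_{a^i}A^i\big)
\]
has the submodule $\Omega_{a^i}N^i$, with quotient $\tau_{a^i}N^i$. All of these
are $R$-flat. Using these exact sequences one factor at a time filters
$N_0\otimes\tau_aA$ with graded pieces $\bigotimes_iX^iN^i$, where
$X^i\in\{\Omega_{a^i},\tau_{a^i}\}$. The top quotient is the multiplication map
onto $\tau_aN$. Removing it, we find:
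\begin{quote}
$(*)$\quad $\Omega_aN$ is filtered by the modules $\bigotimes_iX^iN^i$ in which
not every $X^i$ is a truncation.
\end{quote}
These pieces are again Koszul products, by Proposition \ref{prop:closed}.

Now suppose that a module $L$ has a finite filtration whose graded pieces $N$ are
Koszul products. Generation in degree $0$ is preserved by extensions, so every
step of the filtration is generated in degree $0$. By Lemma \ref{lem:exact}(1),
$\Omega_aL$ is filtered by the modules $\Omega_aN$. Refining by $(*)$, it is again
filtered by Koszul products.

Start with $L=M$ and take $a=a_1,\dots,a_\ell$ in turn. Then
$\Omega_{a_\ell}\cdots\Omega_{a_1}M$ is filtered by the modules
$\bigotimes_iX^i_\ell\cdots X^i_1M^i$ in which, for each $j$, not all of
$X^1_j,\dots,X^n_j$ are truncations. With
$I_i:=\{j-1: X^i_j\text{ is a truncation}\}$, this condition says
$\bigcap_iI_i=\varnothing$. Take degree $0$ and use \eqref{eq:sigma}.
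\end{proof}

The Segre products $A^1\circ\cdots\circ A^n$ and $M^1\circ\cdots\circ M^n$ are the
parts of $A$ and $M$ in the diagonal degrees $(d,\dots,d)$. That Segre products of
Koszul algebras over a field are Koszul goes back to Backelin and Fr\"oberg
\cite{BF}.

\begin{cor}
The algebra $A^1\circ\cdots\circ A^n$ and its module $M^1\circ\cdots\circ M^n$ are
Koszul, and
\[
\tor_\ell^{A^1\circ\cdots\circ A^n}(M^1\circ\cdots\circ M^n,R)\cong
\bbs^{(1^\ell),\dots,(1^\ell)}_{\ul M,\ul A}.
\]
\end{cor}

\begin{proof}
Passing to diagonal degrees turns $\Omega_{(1,\dots,1)}$ into $\Omega$ and
preserves generation in degree $0$. The proof above shows that every
$\Omega_{(1,\dots,1)}^\ell M$ is generated in degree $0$. This gives Koszulness of
the module, and of the algebra on taking each $M^i=R$. The formula follows from
Proposition \ref{prop:tor}.
\end{proof}

\begin{remark}\label{rem:twosided}
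Theorems 1.4, 1.6 and 1.7 of \cite{Van} are stated for a right module $M$ and a
left module $N$, using the common kernel
$\bbs^\alpha_{M,A,N}\subset M_0\otimes A_\alpha\otimes N_0$ of all multiplications
of adjacent factors. Koszulness of $M$ and $N$ is not enough for these statements.
Take $A=\kk[x,y]$ over a field $\kk$, and $M=N=A/(x)$.
\begin{enumerate}
\item The line $\bbs^{(1)}_{M,A}\otimes\bbs^{(1)}_{A,N}=\langle x\otimes x\rangle$
cannot map onto $\bbs^{(2)}_{M,A,N}=\langle x^2,xy\rangle$.
\item The module $\tor_1^A(M,N)\cong\kk[y](-1)$ is not isomorphic to
$\bbs^{(1)}_{M,A,N}=\langle x\rangle$.
\item For two copies of $(M,A,N)$ and $\alpha^1=\alpha^2=(1,1)$, the multi-Schur
module contains $(x\otimes x)\otimes(x\otimes y-y\otimes x)$. Yet every product
indexed by disjoint $I_1,I_2\subset\{1\}$ has the factor
$\bbs^{(1,1)}_{M,A,N}=0$.
\end{enumerate}
Item (3) remains valid with $N=\kk$, so the index $0$ cannot be dropped from
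Theorem \ref{thm:multi}.
\end{remark}

\appendix
\section{Koszul Algebras and Modules Over Commutative Rings}\label{sec:app}

Here we compare Definition \ref{def:koszul} with the conditions listed in
\cite[Appendix A]{Van}.

\begin{prop}\label{prop:tor}
A module $M$ with flat components is Koszul if and only if $\tor_i^A(M,R)_j=0$ for
all $j\neq i$. In that case $\tor_i^A(M,R)_i\cong(\Omega^iM)_0$.
\end{prop}

\begin{proof}
A module $N$ is generated in degree $0$ exactly when $\tor_0^A(N,R)=N/NA_+$ is
concentrated in degree $0$. Suppose that this holds and that $N$ has flat
components. In the exact sequence
\[
0\to(\Omega N)(-1)\to N_0\otimes A\to N\to0,
\]
the left term has flat components, the middle term is $A$-flat, and the surjection
becomes an isomorphism after applying $-\otimes_AR$. Hence
$\tor_{i+1}^A(N,R)_{j+1}\cong\tor_i^A(\Omega N,R)_j$ for all $i\geq0$ and all $j$.
It follows that if $M,\dots,\Omega^{i-1}M$ are generated in degree $0$, then
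$\tor_i^A(M,R)_{i+j}\cong\tor_0^A(\Omega^iM,R)_j$ for all $j$. Both implications
and the formula follow by induction on $i$.
\end{proof}

\begin{remark}
In \cite{Van}, Koszulness of $A$ is also phrased as the vanishing of
$\ext^i_A(R,R)$ outside internal degree $i$. Under the convention made there, all
graded algebras, including $A$ and $A^!$, have finitely generated projective
components, and the two conditions agree. Indeed, $\tor^A(R,R)$ and $\ext_A(R,R)$
are computed in each internal degree by a bounded complex of finitely generated
projectives and by its dual. Either vanishing condition makes the corresponding
complex split, which gives the other.
\end{remark}

\end{document}
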